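# Regularity of the Type IIB flow without torsion bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei, Phong, Picard and Zhang proved estimates of all orders for the Type IIB flow, assuming that the metric is uniformly equivalent to the initial one and that the torsion 1-form is bounded. We remove the torsion hypothesis. We also replace uniform equivalence by a bound on the dilaton and an $L^p$ bound, $p>n$, on the metric and its inverse. The main step is an interior gradient estimate for the positive Hermitian curvature flow, valid for arbitrary Hermitian metrics, whose constant depends only on the dimension and the ellipticity bounds.

## 1. Introduction

Let $M$ be a compact connected complex manifold of dimension $n\ge3$ with a nowhere vanishing holomorphic $(n,0)$-form $\Omega$. Put
$$d\mu=(\sqrt{-1})^{n^2}\Omega\wedge\bar\Omega=\|\Omega\|_\omega^2\,\omega^n/n!.$$
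Let $\omega_0$ be conformally balanced, meaning $d(\|\Omega\|_{\omega_0}\omega_0^{n-1})=0$, and let $\Psi$ be a smooth real closed $(n-1,n-1)$-form. The *Type IIB flow* is
$$\partial_t(\|\Omega\|_\omega\,\omega^{n-1})=\sqrt{-1}\,\partial\bar\partial\omega^{n-2}-\Psi,\qquad \omega(0)=\omega_0. \tag{1.1}$$
It preserves the conformally balanced condition. The torsion 1-form is then $\tau=\partial\log\|\Omega\|_\omega$, the derivative of the *dilaton* $\log\|\Omega\|_\omega$.

Fei and Phong [FP] showed that, after a constant rescaling of time, the metric $g$ with fundamental form $\|\Omega\|_\omega\omega$ satisfies
$$\partial_t g_{i\bar j}=-S_{i\bar j}-\tfrac12\Theta_{i\bar j}+\Phi_{i\bar j}. \tag{1.2}$$
Here $\Phi$ is a source term, $T_{ka\bar j}=\partial_kg_{a\bar j}-\partial_ag_{k\bar j}$ is the torsion, and
$$S_{i\bar j}=-g^{k\bar l}\partial_k\partial_{\bar l}g_{i\bar j}+g^{k\bar l}g^{a\bar b}\partial_kg_{i\bar b}\,\partial_{\bar l}g_{a\bar j},\qquad 
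\Theta_{i\bar j}=g^{k\bar l}g^{a\bar b}T_{ka\bar j}\overline{T_{lb\bar i}}.$$
For $\Phi=0$, equation (1.2) is Ustinovskiy's positive Hermitian curvature flow $\mathrm{HCF}_+$ [U1]. It belongs to the Streets–Tian family [ST] and is defined on any complex manifold.

### Previous results

Fei, Phong, Picard and Zhang [FPPZ, Theorem 1] proved higher order estimates and continuation for (1.1) under the hypotheses
$$K_1^{-1}\omega_0\le\omega(t)\le K_1\omega_0,\qquad|\tau|\le K_2. \tag{1.3}$$
When $\Psi=0$ they do not need the lower bound on $\omega(t)$, but they still need the bound on $\tau$.

In 2026, Gallo and Vezzoni [GV] proved a Calabi estimate for a general class of flows, assuming uniform equivalence and bounded torsion. They deduced that at a finite singular time of any Hermitian curvature flow, either $\operatorname{tr}_{g(t)}g(0)$ or $|T|$ is unbounded. The Shi-type estimates of [PPZ1, Kl] assume bounds on both curvature and torsion.

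Estimates from uniform equivalence alone are known for the pluriclosed flow [St, JS], where the proofs use the pluriclosed condition. To my knowledge, no such estimate was known for (1.1) or for $\mathrm{HCF}_+$.

### New results

**Theorem 1.** *Let $\omega(t)$, $0\le t<t_*\le\infty$, be a smooth solution of (1.1). Suppose that for some $p>n$, some $K$, and all $t<t_*$,*
$$\sup_M\big|\log\|\Omega\|_{\omega(t)}\big|\le K,\qquad \int_M\big(\operatorname{tr}_{\omega_0}\omega(t)+\operatorname{tr}_{\omega(t)}\omega_0\big)^p\,\omega_0^n\le K. \tag{1.4}$$
*Then $\omega(t)\ge C^{-1}\omega_0$ and $\|\omega(t)\|_{C^k(M,\omega_0)}\le C_k$ for every $k$. The constants depend only on $k,p,K,(M,\Omega,\omega_0)$ and $\Psi$, and not on $t_*$. If $t_*<\infty$, the flow extends smoothly past $t_*$.*

*In particular, these conclusions hold whenever $K_1^{-1}\omega_0\le\omega(t)\le K_1\omega_0$, with no assumption on $\tau$.*

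Time derivatives are then bounded by the equation, so Theorem 1 contains the $C^{2+\alpha,1+\alpha/2}$ estimate of [FPPZ]. Given the dilaton bound, the integral condition in (1.4) follows from an $L^q$ bound on $\operatorname{tr}_{\omega_0}\omega$ for some $q>n(n-1)$. This is the exponent in the theorem of Błocki and Dinew [BD] for the complex Monge–Ampère equation.

The core of the proof is local and needs no balanced condition. Write $Q_r=B_r\times(-r^2,0]\subset\mathbb C^n\times\mathbb R$. The symbol $\nabla$ denotes Euclidean spatial derivatives, and pointwise norms without a subscript are Euclidean.

**Theorem 2.** *Let $n\ge1$, and let $g$ be a smooth Hermitian solution of (1.2) on $\overline{Q_r}$ with $|\Phi|\le\Lambda$ and*
$$K^{-1}I\le g\le KI. \tag{1.5}$$
*Then*
$$\sup_{Q_{r/2}}|\nabla g|\le C(n,K)\,\big(r^{-1}+\Lambda^{1/2}\big).$$
*In particular, every smooth solution of $\mathrm{HCF}_+$ on $\mathbb C^n\times(-\infty,0]$ satisfying (1.5) is constant.*

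For $\mathrm{HCF}_+$, this removes the torsion from the criterion of [GV].

**Corollary 3.** *Let $g(t)$ solve $\mathrm{HCF}_+$ on any compact complex manifold. If the maximal existence time is finite, then $\operatorname{tr}_{g(t)}g(0)$ is unbounded.*

Without a source we also obtain convergence.

**Corollary 4.** *Let $\Psi=0$. Suppose that one of the following holds on the maximal existence interval of (1.1):*

1. *$\omega(t)\le K\omega_0$;*
2. *$\|\Omega\|_{\omega(t)}\ge K^{-1}$, and the integral bound in (1.4) holds for some $p>n$;*
3. *$\|\Omega\|_{\omega(t)}\ge K^{-1}$, and $M$ admits a Chern-flat metric (for example, $M$ is a torus).*

*Then the flow exists for all time and converges smoothly to a Ricci-flat Kähler metric.*

### Method and credits

The Calabi estimate in [FPPZ] uses the maximum principle, and the bound on $\tau$ controls a gradient term there. We argue by blow-up instead.

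The functions $g(\xi,\bar\xi)$ are subsolutions. Hence a bounded ancient solution is close in mean to a constant at large scales. This use of the weak Harnack inequality goes back to the Evans–Krylov theorem and to Caffarelli [Ca].

The main new step, Proposition 7, carries this closeness down to all smaller scales. It combines a null-Lagrangian structure in the equation for $g^{-1}$ with a relative-entropy Caccioppoli inequality, of the kind used for cross-diffusion systems in [BRZ]. The error caused by $\operatorname{div}g^{-1}\neq0$ is controlled through the second Chern scalar curvature. The evolution equations for $g^{-1}$ and for this scalar curvature are due to Ustinovskiy [U2, U3]; we rederive what we need.

To pass from $L^p$ to $L^\infty$ we prove a Sobolev inequality using an auxiliary Monge–Ampère equation. This idea is used for Kähler metrics in [GPSS].

## 2. Evolution identities

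Write $A^{i\bar j}=g^{i\bar j}$, $\Delta=A^{k\bar l}\partial_k\partial_{\bar l}$ and $L=\partial_t-\Delta$. Equation (1.2) reads
$$Lg_{i\bar j}=-A^{k\bar l}A^{a\bar b}\partial_kg_{i\bar b}\,\partial_{\bar l}g_{a\bar j}-\tfrac12\Theta_{i\bar j}+\Phi_{i\bar j}. \tag{2.1}$$
The first two terms on the right are nonpositive Hermitian forms. Regard $A$ as a Hermitian matrix, so that $A^{-1}$ is the transpose of $(g_{i\bar j})$. If $\Phi=0$ and (1.5) holds, then
$$L(A^{-1})\le0,\qquad \operatorname{tr}L(A^{-1})\le-c\,|\nabla A|^2,\qquad c=c(n,K)>0. \tag{2.2}$$

**Lemma 5.** *Equation (1.2) is equivalent to*
$$LA^{i\bar j}=-\partial_kA^{i\bar l}\,\partial_{\bar l}A^{k\bar j}-A^{i\bar b}A^{a\bar j}\Phi_{a\bar b}. \tag{2.3}$$

*Proof.* Both equations are covariant under constant linear changes of coordinates, so we compute at a point where $g=I$. There $dA^{j\bar i}=-dg_{i\bar j}$. Differentiating the inverse matrix twice gives
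$$LA^{j\bar i}=-(\partial_tg+S)_{i\bar j}-\sum_{k,a}\partial_{\bar k}g_{i\bar a}\,\partial_kg_{a\bar j}.$$
Also
$$\tfrac12\Theta_{i\bar j}=\sum_{k,a}\partial_kg_{a\bar j}\,(\partial_{\bar k}g_{i\bar a}-\partial_{\bar a}g_{i\bar k}).$$
Hence $LA^{j\bar i}=-(\partial_tg+S+\frac12\Theta)_{i\bar j}-\partial_kA^{j\bar a}\,\partial_{\bar a}A^{k\bar i}$. ∎

In a coordinate chart, define $V$, $\beta$, $D$ and $s$ by
$$V^i=\partial_{\bar j}A^{i\bar j}=A^{i\bar j}\overline{\beta_j},\qquad D=\partial_i\partial_{\bar j}A^{i\bar j},\qquad s=D-|\beta|_g^2 .$$
The functions $D$ and $s$ are real, and $|\beta|^2_g=V^i\beta_i$. Since $D=\partial_{\bar j}(A^{i\bar j}\beta_i)$, we have
$$s=A^{i\bar j}\partial_{\bar j}\beta_i. \tag{2.4}$$
This is the second Chern scalar curvature.

**Lemma 6.** *If $\Phi=0$, then*
$$LV^i=-\partial_kA^{i\bar l}\,\partial_{\bar l}V^k, \tag{2.5}$$
$$Ls\ge|\bar\partial\beta|_g^2\ge s^2/n. \tag{2.6}$$

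*Proof.* Apply $\partial_{\bar j}$ to (2.3). The terms $\partial_{\bar j}A^{k\bar l}\,\partial_k\partial_{\bar l}A^{i\bar j}$ and $-\partial_k\partial_{\bar j}A^{i\bar l}\,\partial_{\bar l}A^{k\bar j}$ cancel, leaving (2.5). Applying $\partial_i$ to (2.5) gives, after the same kind of cancellation,
$$LD=-\partial_k\overline{V^l}\,\partial_{\bar l}V^k.$$

Fix a space-time point $x_0$, and assume $g(x_0)=I$. Let $\xi$ be the constant covector $\beta(x_0)$, and put
$$Y^i=V^i-A^{i\bar j}\overline{\xi_j}=A^{i\bar j}\,\overline{(\beta_j-\xi_j)}.$$
Then
$$s+|Y|_g^2=D-2\operatorname{Re}(V^i\xi_i)+A^{i\bar j}\xi_i\overline{\xi_j}.$$
The equations for $D$, $V$ and $A$ give
$$L(s+|Y|^2_g)=-\partial_k\overline{Y^l}\,\partial_{\bar l}Y^k\ge-\sum_{k,l}|\partial_{\bar l}Y^k|^2.$$
Since $Y(x_0)=0$, at $x_0$ we have $L|Y|_g^2=-\sum|\partial_lY^k|^2-\sum|\partial_{\bar l}Y^k|^2$. Therefore, at $x_0$,
$$Ls\ge\sum|\partial_lY^k|^2=\sum|\partial_{\bar l}\beta_k|^2.$$
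The second inequality in (2.6) follows from (2.4). ∎

## 3. Decay of the mean oscillation

Let $(A)_r$ be the mean of $A$ over $Q_r$, and set
$$E(r)=\frac1{|Q_r|}\int_{Q_r}|A-(A)_r|,\qquad \gamma=\frac1{4n+4}.$$
In this section constants depend only on $n$ and $K$. Integrals are over space-time, with Lebesgue measure, unless marked otherwise.

**Proposition 7.** *Let $g$ be a smooth solution of $\mathrm{HCF}_+$ on $\overline{Q_8}$ satisfying (1.5) and $s\ge0$. Then for $0<\rho\le1$,*
$$E(\rho)\le C\rho\,E(8)+C\rho^{-2n-2}E(8)^{1+\gamma}.$$

*Proof.* Put $P=(A)_8$, $U=A-P$ and $\varepsilon=E(8)$. Then $K^{-1}I\le P\le KI$, $|U|\le C$ and $\varepsilon\le C$. The norms $|V|$, $|\beta|$ and $|\beta|_g$ are comparable.

For $j=1,\dots,7$, fix a smooth cutoff $0\le\chi_j\le1$ that equals $1$ on $Q_j$ and vanishes near the lateral and bottom boundary of $Q_{j+1}$ and outside it. Set
$$\mathcal E_j=\int_{Q_j}\big(|U|^2+|\nabla U|^2\big).$$

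**Step 1: a Caccioppoli inequality.** We claim that
$$\mathcal E_j\le C\int_{Q_{j+1}}\big(|U|^2+|\beta|^2\big). \tag{3.1}$$
Consider
$$v=\operatorname{tr}(UA^{-1}U)=\operatorname{tr}A-2\operatorname{tr}P+\operatorname{tr}(P^2A^{-1}).$$
The first expression gives $0\le v\le C|U|^2$ and $|\nabla v|\le C|U||\nabla U|$. The second, together with (2.2) and (2.3), gives
$$c|\nabla U|^2\le-\partial_tv+\Delta v-J,\qquad J=\sum_{i,k,l}\partial_kU^{i\bar l}\,\partial_{\bar l}U^{k\bar i}.$$
Multiply by $\chi^2$, where $\chi=\chi_j$, and integrate. We treat the three terms in turn.

Since $v\geq 0$, the boundary term at $t=0$ has a good sign, and
$$-\int\chi^2\partial_tv\le\int v\,\partial_t(\chi^2)\le C\int_{Q_{j+1}}|U|^2.$$

Since $\partial_kA^{k\bar l}=\overline{V^l}$, integration by parts gives
$$\int\chi^2\Delta v=-\int\partial_k(\chi^2A^{k\bar l})\,\partial_{\bar l}v\le C\int\chi\,(|U|+|\beta|)\,|\nabla U|.$$

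Finally, $J$ is a square plus a divergence:
$$J=|V|^2+\sum_{i,k,l}\Big[\partial_k\big(U^{i\bar l}\partial_{\bar l}U^{k\bar i}\big)-\partial_{\bar l}\big(U^{i\bar l}\partial_kU^{k\bar i}\big)\Big].$$
Hence $-\int\chi^2J\le C\int\chi|U||\nabla U|$. Young's inequality now proves (3.1).

**Step 2: comparison with the heat equation.** Let $L_P=\partial_t-P^{k\bar l}\partial_k\partial_{\bar l}$. By (2.3),
$$L_PU=\partial_kF^k+f,\qquad F^k=U^{k\bar l}\partial_{\bar l}U,\qquad |f|\le C|\nabla U|^2. \tag{3.2}$$
Thus $\|F\|_{L^1(Q_j)}+\|f\|_{L^1(Q_j)}\le C\mathcal E_j$.

Let $\Gamma$ be the forward fundamental solution of $L_P$, and let $m=1+2\gamma$. By scaling,
$$\int_{\mathbb C^n}|\nabla\Gamma(\cdot,t)|^m\le Ct^{-m/2-n(m-1)}.$$
This is integrable near $t=0$ because $m<\frac{2n+2}{2n+1}$. So $\nabla\Gamma$, and likewise $\Gamma$, has bounded norm in $L^m(\mathbb C^n\times(0,64))$.

Using space-time convolution, define
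$$R_j=\partial_k\Gamma*(F^k1_{Q_j})+\Gamma*(f1_{Q_j}),\qquad H_j=U-R_j.$$
Young's convolution inequality gives
$$\|R_j\|_{L^m(Q_j)}\le C\mathcal E_j. \tag{3.3}$$
Moreover $L_PH_j=0$ in the interior of $Q_j$. Interior estimates for the heat equation give, for $j\ge2$,
$$\big\||H_j|+|\nabla H_j|+|\partial_tH_j|\big\|_{L^\infty(Q_{j-1})}\le C\|H_j\|_{L^1(Q_j)}\le C(\varepsilon+\mathcal E_j). \tag{3.4}$$

**Step 3: first bounds.** We have $s+|\beta|_g^2=D=\partial_i\partial_{\bar j}U^{i\bar j}$ and $s\ge0$. Testing against $\chi_7$ gives
$$\int_{Q_7}\big(s+|\beta|^2\big)\le C\varepsilon. \tag{3.5}$$
Since $|U|^2\le C|U|$, inequality (3.1) yields
$$\mathcal E_6\le C\varepsilon. \tag{3.6}$$
By (3.3) and (3.4) with $j=6$, we get $\|U\|_{L^m(Q_5)}\le C\varepsilon$. Since $|U|^2\le C|U|^m$,
$$\int_{Q_5}|U|^2\le C\varepsilon^{1+2\gamma}. \tag{3.7}$$

**Step 4: a bound for $\bar\partial\beta$.** Let $\zeta=\chi_4^2$. By (2.6),
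$$\int\zeta|\bar\partial\beta|_g^2\le\int_{\{t=0\}}\zeta s-\int s\,\Big(\partial_t\zeta+\partial_k\partial_{\bar l}(\zeta A^{k\bar l})\Big). \tag{3.8}$$
Since $D\ge|\beta|_g^2$,
$$\partial_k\partial_{\bar l}(\zeta A^{k\bar l})=\zeta D+2\operatorname{Re}(V^k\partial_k\zeta)+\Delta\zeta\ge\chi_4^2|\beta|_g^2-C\chi_4|\beta|_g-C\ge-C.$$
As $s\ge0$, the last term of (3.8), with its sign, is at most $C\int_{Q_5}s\le C\varepsilon$.

For the boundary term, use $s\le D$ and write $\zeta_{i\bar j}=\partial_i\partial_{\bar j}\zeta$:
$$\int_{\{t=0\}}\zeta s\le\int_{\{t=0\}}\zeta_{i\bar j}U^{i\bar j}=\int_{Q_5}\partial_t\big(\zeta_{i\bar j}U^{i\bar j}\big).$$
Substitute $\partial_tU=P^{k\bar l}\partial_k\partial_{\bar l}U+\partial_kF^k+f$ from (3.2), and move the displayed spatial derivatives onto $\zeta_{i\bar j}$. The result is at most $C\int_{Q_5}(|U|+|F|+|f|)$, which is at most $C\varepsilon$ by (3.6). Therefore
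$$\int_{Q_4}|\bar\partial\beta|^2\le C\varepsilon. \tag{3.9}$$

**Step 5: a superlinear energy bound.** We have $|\beta|_g^2=\beta_i\,\partial_{\bar j}U^{i\bar j}$. Hence
$$\int\chi_3^2|\beta|_g^2=-\int U^{i\bar j}\big(\chi_3^2\,\partial_{\bar j}\beta_i+2\chi_3\,\beta_i\,\partial_{\bar j}\chi_3\big).$$
Apply Cauchy–Schwarz and absorb the term containing $\chi_3\beta$. By (3.7) and (3.9),
$$\int_{Q_3}|\beta|^2\le C\|U\|_{L^2(Q_4)}\|\bar\partial\beta\|_{L^2(Q_4)}+C\|U\|^2_{L^2(Q_4)}\le C\varepsilon^{1+\gamma}.$$
Together with (3.1) and (3.7), this gives $\mathcal E_2\le C\varepsilon^{1+\gamma}$.

**Step 6: conclusion.** Write $U=H_2+R_2$. By (3.4), the oscillation of $H_2$ on $Q_\rho$ is at most $C\rho\varepsilon$. By (3.3), the mean of $|R_2|$ over $Q_\rho$ is at most $C\rho^{-2n-2}\varepsilon^{1+\gamma}$. The proposition follows. ∎

## 4. The Liouville theorem and the interior estimate

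We use two standard facts from linear parabolic theory; see [Li, Chapters IV and VII].

**Weak Harnack inequality (Krylov–Safonov).** Assume (1.5) and let $0<\delta<1$. There are $\kappa\in(0,1]$ and $C$, depending only on $n,K,\delta$, such that every smooth $u\ge0$ with $Lu\ge0$ on $Q_{2R}$ satisfies
$$\Big(R^{-2n-2}\int_{B_R\times(-R^2,-\delta R^2)}u^\kappa\Big)^{1/\kappa}\le C\inf_{B_R\times[-\delta R^2/2,\,0]}u. \tag{4.1}$$
This form follows from the version for one fixed pair of cylinders by the usual covering and chaining.

**Bootstrap.** Suppose that $g$ solves (1.2) on a cylinder, satisfies (1.5), and has $|\nabla g|$ and $|\Phi|$ bounded. Then $Lg$ is bounded, by (2.1). On smaller cylinders, the Krylov–Safonov estimate bounds $g$ in a Hölder norm. The $L^q$ estimates then bound $g$ in $W^{2,1}_q$ for every $q<\infty$, and hence bound $\nabla g$ in a parabolic Hölder norm. If $\Phi$ is a fixed smooth function of $(z,g)$, Schauder estimates then bound all derivatives of $g$. All these bounds hold up to the top of the cylinder.

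**Proposition 8.** *Let $g$ be a smooth solution of $\mathrm{HCF}_+$ on $\mathbb C^n\times(-\infty,0]$ satisfying (1.5), with all derivatives bounded. Then $g$ is constant.*

*Proof.* **(a) We have $s\ge0$.** Fix $t_0<0$ and let $y(t)=-n/(t-t_0)$, so that $y'=y^2/n$. Since $s$ is bounded, $s\ge y$ at every time $t_1>t_0$ close enough to $t_0$. By (2.6),
$$L(s-y)\ge\tfrac1n(s+y)(s-y).$$
On $\mathbb C^n\times[t_1,0]$, both $s-y$ and the coefficients are bounded. The maximum principle gives $s\ge y$ there. Let $t_1\downarrow t_0$ and then $t_0\to-\infty$.

**(b) We have $E(R)\to0$ as $R\to\infty$.** Fix $\xi\in\mathbb C^n$. Let $M_\xi$ be the supremum of $g(\xi,\bar\xi)$ over space-time, and put $u=M_\xi-g(\xi,\bar\xi)$. Then $u$ is bounded and nonnegative, $\inf u=0$, and $Lu\ge0$ by (2.1).

For fixed $\delta$, the sets $B_R\times[-\delta R^2/2,0]$ exhaust space-time. So the right side of (4.1) tends to $0$ as $R\to\infty$. The part of $Q_R$ omitted on the left side of (4.1) has relative measure $\delta$. Since $u$ is bounded,
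$$\limsup_{R\to\infty}\frac1{|Q_R|}\int_{Q_R}u\le\delta\sup u.$$
As $\delta$ is arbitrary, these means tend to $0$. By polarization, the mean oscillation of $g$ on $Q_R$ tends to $0$. Matrix inversion is Lipschitz on the convex set (1.5), so $E(R)\to0$.

**(c) Iteration.** The equation, the bounds (1.5) and the sign of $s$ are preserved by $g\mapsto g(\lambda z,\lambda^2t)$. Proposition 7 therefore gives
$$E(\theta r)\le C\theta E(r)+C\theta^{-2n-2}E(r)^{1+\gamma}\qquad(r>0,\ 0<\theta\le\tfrac18).$$
Choose $\theta$ with $C\theta\le\frac14$, and then $\varepsilon_0>0$ with $C\theta^{-2n-2}\varepsilon_0^\gamma\le\frac14$. Then $E(r)\le\varepsilon_0$ implies $E(\theta r)\le\frac12E(r)$.

Fix $r>0$. By (b), $E(\theta^{-k}r)\le\varepsilon_0$ for all large $k$, so $E(r)\le2^{-k}\varepsilon_0$. Hence $E(r)=0$ for every $r$. ∎

### Proof of Theorem 2

Around any point of $Q_{r/2}$, rescale the backward cylinder of radius $\min(r/2,\Lambda^{-1/2})$ to $Q_1$. It then suffices to bound $|\nabla g|(0,0)$ by $C(n,K)$ when $r=1$ and $|\Phi|\le1$.

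Suppose there is no such bound. Let $d(z,t)=1-\max(|z|,\sqrt{-t})$. Then there are solutions $g_\nu$ with $\max_{\overline{Q_1}}d\,|\nabla g_\nu|\to\infty$. Let the maximum be attained at $(z_\nu,t_\nu)$, and let $d_\nu$ and $\lambda_\nu$ be the values of $d$ and $|\nabla g_\nu|$ there.

On the backward cylinder of radius $d_\nu/2$ at this point we have $d\ge d_\nu/2$, and hence $|\nabla g_\nu|\le2\lambda_\nu$. The metrics
$$\tilde g_\nu(z,t)=g_\nu(z_\nu+\lambda_\nu^{-1}z,\ t_\nu+\lambda_\nu^{-2}t)$$
solve (1.2) on the cylinders $Q_{d_\nu\lambda_\nu/2}$, whose radii tend to infinity. Their sources are bounded by $\lambda_\nu^{-2}\to0$. They satisfy (1.5), $|\nabla\tilde g_\nu|\le2$ and $|\nabla\tilde g_\nu|(0,0)=1$.

By the bootstrap, a subsequence converges on compact subsets of $\mathbb C^n\times(-\infty,0]$, weakly in $W^{2,1}_q$ and uniformly together with first spatial derivatives. The limit $g_\infty$ solves $\mathrm{HCF}_+$ and satisfies (1.5), $|\nabla g_\infty|\le2$ and $|\nabla g_\infty|(0,0)=1$. By Schauder theory on unit cylinders, it is smooth with all derivatives bounded. This contradicts Proposition 8.

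For the last assertion, take $\Lambda=0$ and let $r\to\infty$. Then $\nabla g=0$, and the equation gives $\partial_tg=0$. ∎

### Proof of Corollary 3

Let $\hat g$ be a fixed Hermitian metric on a compact manifold. Dropping the nonpositive terms in the trace formula of [FPPZ, Proposition 1] gives, along (1.2),
$$L\operatorname{tr}_{\hat g}g\le C_0\,(\operatorname{tr}_g\hat g)(\operatorname{tr}_{\hat g}g)+\operatorname{tr}_{\hat g}\Phi. \tag{4.2}$$
Here $C_0$ is a dimensional multiple of the supremum norm of the Chern curvature of $\hat g$.

Take $\hat g=g(0)$ and $\Phi=0$. If $\operatorname{tr}_g\hat g$ is bounded on a finite interval $[0,t_*)$, then (4.2) and the maximum principle bound $\operatorname{tr}_{\hat g}g$. Theorem 2 and the bootstrap, in finitely many charts, then bound all derivatives of $g$ up to $t_*$. So $g(t)$ converges smoothly to a metric as $t\to t_*$, and short-time existence [ST] extends the flow. ∎

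## 5. Proof of Theorem 1

### 5.1 The equation in adapted coordinates

We use charts in which $\Omega=dz^1\wedge\dots\wedge dz^n$. In them, $d\mu$ is a constant multiple of Lebesgue measure. Write $\omega=\sqrt{-1}\,h_{i\bar j}dz^i\wedge d\bar z^j$ and $g=\|\Omega\|_\omega h=(\det h)^{-1/2}h$. Then
$$\det g=\|\Omega\|_\omega^{n-2},\qquad h=(\det g)^{-1/(n-2)}g. \tag{5.1}$$
So it suffices to estimate $g$.

For $(1,1)$-forms $\alpha=\sqrt{-1}\,\alpha_{i\bar j}dz^i\wedge d\bar z^j$ and $\alpha'$, we have
$$\alpha\wedge\|\Omega\|_\omega\omega^{n-1}=(n-1)!\,A^{i\bar j}\alpha_{i\bar j}\,d\mu, \tag{5.2}$$
$$\alpha\wedge\alpha'\wedge\omega^{n-2}=(n-2)!\,(A^{i\bar j}A^{k\bar l}-A^{i\bar l}A^{k\bar j})\,\alpha_{i\bar j}\alpha'_{k\bar l}\,d\mu.$$
Define $\psi$ by $\alpha\wedge\Psi=(n-2)!\,\psi^{i\bar j}\alpha_{i\bar j}\,d\mu$. The conformally balanced condition becomes $V=0$, and $d\Psi=0$ becomes $\partial_{\bar j}\psi^{i\bar j}=0$.

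Taking $t/(n-1)$ as the new time variable, (1.1) becomes
$$\partial_tA^{i\bar j}=\partial_k\partial_{\bar l}\big(A^{i\bar j}A^{k\bar l}-A^{i\bar l}A^{k\bar j}\big)-\psi^{i\bar j}.$$
When $V=0$, this is (2.3) with $\Phi_{a\bar b}=g_{a\bar j}g_{i\bar b}\psi^{i\bar j}$. This recovers the formulation of [FP].

Conversely, solve the strictly parabolic system (1.2) with this $\Phi$, starting from data with $V=0$. The adapted charts have transition maps of Jacobian determinant $1$, so $V$ is a global vector field. Because $\partial_{\bar j}\psi^{i\bar j}=0$, it still satisfies the linear homogeneous equation (2.5). Hence $V$ remains zero. Thus (1.1) has a unique short-time solution from any smooth conformally balanced metric.

Since $V=0$, real functions $u_1,u_2$ satisfy
$$\int_Mu_1\,\Delta u_2\,d\mu=-\operatorname{Re}\int_MA^{k\bar l}\,\partial_ku_1\,\partial_{\bar l}u_2\,d\mu. \tag{5.3}$$

Put $\hat g=g(0)$ and $W=\operatorname{tr}_{\hat g}g+\operatorname{tr}_g\hat g\ge1$. From now on $\|\cdot\|_q$ denotes the $L^q$ norm on $M$ for the probability measure $\mu/\mu(M)$, and $q'=q/(q-1)$. By (5.1), hypothesis (1.4) gives
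$$C^{-1}\le\det g\le C,\qquad \|W(t)\|_p\le C. \tag{5.4}$$

### 5.2 A Sobolev inequality

**Lemma 9.** *Suppose $V=0$ and $\det g\le C_1$, and let $r>n$. Then every smooth real function $u$ on $M$ satisfies*
$$\|u\|_{2r'}^2\le C\int_M\big(|\partial u|_g^2+Wu^2\big)\,d\mu,$$
*where $C$ depends only on $r$, $C_1$ and $(M,\Omega,\hat g)$.*

*Proof.* First let $u$ have compact support in an adapted coordinate ball $B$. Let $f>0$ be smooth on $\bar B$ with $\|f\|_{L^r(B)}\le1$.

By [CKNS], there is a plurisubharmonic $\varphi\in C^\infty(\bar B)$ with
$$\det(\partial_i\partial_{\bar j}\varphi)=f^n\ \text{ in }B,\qquad\varphi=0\ \text{ on }\partial B.$$
Kołodziej's estimate [Ko] bounds $\sup|\varphi|$ in terms of $B$, any exponent $a>1$, and the $L^a$ norm of the right side. Taking $a=r/n$ gives $-C\le\varphi\le0$.

Put $b=1-\varphi$, so that $1\le b\le C$. By the arithmetic–geometric mean inequality,
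$$-\Delta b=\Delta\varphi\ge n(\det A)^{1/n}f\ge cf.$$
By (5.3),
$$\int_B\frac{u^2}{b}(-\Delta b)\,d\mu=\int_B\Big(\frac{2u}b\operatorname{Re}\langle\partial u,\partial b\rangle_g-\frac{u^2}{b^2}|\partial b|_g^2\Big)d\mu\le\int_B|\partial u|_g^2\,d\mu.$$
Hence $\int fu^2\,d\mu\le C\int|\partial u|_g^2\,d\mu$. Taking the supremum over $f$ gives $\|u\|^2_{2r'}\le C\int|\partial u|_g^2\,d\mu$.

For general $u$, fix finitely many smooth functions $\chi_a$, supported in such balls, with $\sum\chi_a^2=1$. Apply the local inequality to each $\chi_au$, use $|\partial\chi_a|_g^2\le CW$, and sum. ∎

### 5.3 Uniform equivalence of the metrics

We use the iteration of Moser and Alikakos. Let $w=\operatorname{tr}_{\hat g}g$. Since $|\operatorname{tr}_{\hat g}\Phi|\le Cw^2$, inequality (4.2) gives $Lw\le CWw$. For $k\ge1$, the function $u=w^k$ therefore satisfies $Lu\le CkWu$.

Fix $r\in(n,p)$. Multiply by $u$ and integrate. By (5.3), Lemma 9 and (5.4),
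$$\frac12\frac d{dt}\|u\|_2^2+\|u\|_2^2+c\|u\|_{2r'}^2\le Ck\int_MWu^2\,d\mu\le Ck\|u\|_{2p'}^2.$$
Since $1<2p'<2r'$, there is $\vartheta\in(0,1)$ with $\|u\|_{2p'}\le\|u\|_{2r'}^{1-\vartheta}\|u\|_1^{\vartheta}$. Young's inequality gives
$$\frac12\frac d{dt}\|u\|_2^2+\|u\|_2^2\le Ck^{1/\vartheta}\|u\|_1^2,$$
with $C\ge1$ independent of $k$ and $t$.

Let $N_k=\max\{n,\sup_{t<t_*}\|w(t)\|_k\}$. Since $w(0)=n$, the last inequality implies
$$N_{2k}\le\big(Ck^{1/\vartheta}\big)^{1/(2k)}N_k.$$
By (5.4), $N_1\le C$. The product of these factors over $k=1,2,4,\dots$ converges, so $w\le C$. Together with $\det g\ge C^{-1}$, this gives
$$C^{-1}\hat g\le g(t)\le C\hat g\qquad(0\le t<t_*), \tag{5.5}$$
with $C$ independent of $t_*$.

### 5.4 Higher derivatives and continuation

By short-time existence and uniqueness, there is $t_1>0$, depending only on the data, such that the solution is bounded in every $C^k$ in terms of the data for $t\le t_1$.

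By (5.5), the source $\Phi$ is bounded. For $t\ge t_1$, apply Theorem 2 on backward cylinders of one fixed small radius in finitely many charts. This bounds the first derivatives of $g$ independently of $t$. Since $\Phi$ is a fixed smooth function of $(z,g)$, the bootstrap bounds all higher derivatives. By (5.1), the same bounds hold for $\omega$.

If $t_*<\infty$, then $\omega(t)$ converges smoothly to a conformally balanced metric as $t\to t_*$. The flow restarts from this metric by §5.1. ∎

## 6. The flow without source

### Proof of Corollary 4

Let $\phi=\log\det g=(n-2)\log\|\Omega\|_\omega$. Since $\operatorname{tr}_gS=-\Delta\phi$, taking the trace of (1.2) gives the known identity [FPPZ, §3.1]
$$L\phi=-\tfrac12|T|_g^2. \tag{6.1}$$
By the maximum principle, $\|\Omega\|_\omega$ is bounded above. We now check (1.4) in each case.

- In case 1, we have $\omega^n\ge c\,\omega_0^n$ and $\omega\le K\omega_0$, so the metrics are uniformly equivalent.
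- In case 2, (1.4) is now immediate.
- In case 3, apply (4.2) with $\hat g$ Chern-flat, so that $C_0=0$. This gives $g\le C\hat g$. Since $\det g\ge c$, the metrics are again uniformly equivalent.

By Theorem 1, the flow exists for all time, with uniform bounds on all derivatives.

By (5.3) and (6.1),
$$\frac d{dt}\int_M\phi\,d\mu=-\frac12\int_M|T|_g^2\,d\mu.$$
Hence the mean of $\phi$ decreases to a finite limit $\phi_\infty$. The function $t\mapsto\int_M|T|^2_g\,d\mu$ is integrable and Lipschitz on $[0,\infty)$, so it tends to $0$.

Every subsequential smooth limit of $g(t)$ as $t\to\infty$ is therefore Kähler. A Kähler metric satisfies $\partial_{\bar j}(\det g\,A^{i\bar j})=0$. Combined with $V=0$, this shows that $\det g$ is constant. So each limit is Ricci-flat, with determinant $e^{\phi_\infty}$.

It remains to show that the limit is unique. By (1.1) and (5.2), $\int_M\operatorname{tr}_{g(t)}\alpha\,d\mu$ is independent of $t$ for every closed $(1,1)$-form $\alpha$. Let $g_1$ and $g_2$ be two limits, and let $\alpha$ be the Kähler form of $g_2$. Then
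$$\int_M\operatorname{tr}_{g_1}g_2\,d\mu=\int_M\operatorname{tr}_{g_2}g_2\,d\mu=n\,\mu(M).$$
Since $\det g_1=\det g_2$, we have $\operatorname{tr}_{g_1}g_2\ge n$, with equality only where $g_1=g_2$. Hence $g_1=g_2$.

Thus $g(t)$ converges smoothly. By (5.1), $\omega(t)$ converges to a constant multiple of the limiting Kähler form. ∎

### Some hypothesis on the metric is necessary

The torsion bound in (1.3) is redundant, but neither metric bound in (1.3) can simply be deleted for general $\Psi$. Both examples below have $\tau=0$ and use the time variable of (1.1).

- On a flat torus with $\Psi=\|\Omega\|_{\omega_0}\omega_0^{n-1}$, the solution is $\omega(t)=(1-t)^{2/(n-2)}\omega_0$. It is bounded above and degenerates at $t=1$.
- On a compact quotient of $SL(2,\mathbb C)$, take an invariant holomorphic coframe with $de^1=e^2\wedge e^3$ and its cyclic permutations (compare [PPZ2]). Let $\Omega=e^1\wedge e^2\wedge e^3$, $\omega_0=\sqrt{-1}\sum e^a\wedge\bar e^a$ and $\Psi=0$. Then $\sqrt{-1}\,\partial\bar\partial\omega_0=\frac12\omega_0^2$, and $\omega(t)=(1-t/2)^{-2}\omega_0$. It is bounded below and blows up at $t=2$.

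We do not claim that the range $p>n$ in Theorem 1 is optimal.
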